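\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Hs}{\mathcal{H}^s_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Generic properties of fractional eigenfunctions]{Generic properties of eigenfunctions of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $s\in(0,1)$. We prove that, on a generic domain, all Dirichlet eigenfunctions of $\Ds$ are Morse functions with smooth nodal sets, and that zero is a regular value of their fractional normal derivatives. It is enough to deform an arbitrarily small piece of the boundary. These facts follow from a transversality theorem: the eigenvalues and the jets of all orders of the eigenfunctions, at interior and at boundary points, satisfy Thom's multijet theorem with no constraint. In particular, on a generic domain the eigenvalues are algebraically independent and the eigenfunctions solve no algebraic differential equation.
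\end{abstract}

\keywords{Eigenfunctions, fractional Laplacian, generic properties, Morse functions, transversality}
\subjclass{35R11, 35P05, 58K40}
\maketitle

\section{Introduction and statement of the results}

We study how the solutions of
\begin{equation}\label{eq:Pb}
\Ds\vp=\lambda\vp\ \text{ in }\Omega,\qquad \vp=0\ \text{ in }\R^n\sm\Omega
\end{equation}
look for a typical bounded open set $\Omega\subset\R^n$. Throughout, $n\ge2$, $s\in(0,1)$ and
\[
\Ds u(x)=\mathrm{P.V.}\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\qquad K(x)=C_{n,s}|x|^{-n-2s},
\]
with $C_{n,s}$ chosen so that the symbol is $|\xi|^{2s}$. Problem \eqref{eq:Pb} is understood weakly, through the form
\[
\mathcal E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy
\]
on $\Hs(\Omega)=\{u\in H^s(\R^n):u=0\text{ a.e. outside }\Omega\}$. We denote by $0<\lambda_1\le\lambda_2\le\dots$ the eigenvalues and by $\vp_k$ real $L^2$-orthonormal eigenfunctions. They are smooth in $\Omega$. If $\Omega$ is smooth, that is, of class $C^\infty$, and $\delta(x)=\mathrm{dist}(x,\R^n\sm\Omega)$, the role of the normal derivative is played by
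\[
\gamma\vp_k:=(\vp_k/\delta^s)|_{\partial\Omega}.
\]
This function is smooth on $\partial\Omega$ (see Lemma \ref{lem:est}).

For $s=1$ the generic picture is classical. Micheletti \cite{M} showed that the eigenvalues of a generic domain are simple. Uhlenbeck \cite{U} showed that for a generic metric the eigenfunctions are Morse functions, and that for a generic domain zero is a regular value of each eigenfunction and of its normal derivative. We refer to \cite{He,PZ} for detailed treatments of domain perturbations, and to \cite{Wa} for the Steklov problem.

For $s\in(0,1)$, Fall, Ghimenti, Micheletti and Pistoia \cite{FGMP} proved that a $C^{1,1}$ domain has arbitrarily small perturbations with simple spectrum. The eigenfunctions of an interval are now well understood \cite{Z}. In dimension $n\ge2$, however, we know of no counterpart of Uhlenbeck's results on eigenfunctions. The obstruction is the following. For $s=1$ one shows that the relevant map is a submersion, using that a solution with zero Cauchy data on a piece of the boundary is trivial. No such tool is at hand for $\gamma u$, as was pointed out in \cite[Remark 6.1]{GMP}.

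We prove the fractional version of Uhlenbeck's theorem without boundary unique continuation. Fix any open ball $O$ which meets both $\Omega$ and $\R^n\sm\overline\Omega$. It may contain $\overline\Omega$, or it may be very small. Let
\[
X=\{\psi\in C^\infty(\R^n,\R^n):\psi=0\text{ outside }O\},\qquad \mathcal X=\{\psi\in X:\|D\psi\|_\infty<1\},
\]
with the $C^\infty$ topology, and set $\Omega_\psi=(I+\psi)(\Omega)$. A property holds for \emph{generic} $\psi$ if it holds on a countable intersection of open dense subsets of $\mathcal X$. By Baire's theorem such $\psi$ are dense.

\begin{thm}\label{thm:U}
Let $\Omega$ be a bounded open set. For generic $\psi$ the eigenvalues of $\Omega_\psi$ are simple and, for every $k$, the following hold.
\begin{enumerate}
\item[(i)] $\vp_k$ is a Morse function in $\Omega_\psi$, and its values at the critical points are nonzero and pairwise distinct. In particular its nodal set is a smooth hypersurface.
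\item[(ii)] If $\Omega$ is smooth, $\gamma\vp_k$ is a Morse function on $\partial\Omega_\psi$ having zero as a regular value. Moreover $\vp_k$ has finitely many critical points and finitely many nodal domains.
\end{enumerate}
\end{thm}

One may then ask which other properties of generic smooth functions are shared by generic eigenfunctions. For $s=1$ the equation $\Delta\vp+\lambda\vp=0$ restricts all jets of order at least two. Our main result says that for $s<1$ there is no restriction of this kind.

Fix integers $k\ge1$ and $r,m,m'\ge0$, with $m'=0$ if $\Omega$ is not smooth. Let $J^r(\cdot,\R^k)$ denote the manifold of $r$-jets, source point included, and set
\[
\mathcal Y=\R^k\times J^r(\R^n,\R^k)^m\times J^r(\partial\Omega,\R^k)^{m'}.
\]
Suppose that the eigenvalues $\lambda_1,\dots,\lambda_k$ of $\Omega_\psi$ are simple. Put $\vp=(\vp_1,\dots,\vp_k)$ and $\tilde\vp=(\gamma\vp)\circ(I+\psi)|_{\partial\Omega}$. For distinct $x_1,\dots,x_m\in\Omega_\psi$ and distinct $\xi_1,\dots,\xi_{m'}\in\partial\Omega$ define
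\[
\mathcal J_\psi(x,\xi)=\big(\lambda_1,\dots,\lambda_k,\ j^r\vp(x_1),\dots,j^r\vp(x_m),\ j^r\tilde\vp(\xi_1),\dots,j^r\tilde\vp(\xi_{m'})\big)\in\mathcal Y .
\]

\begin{thm}\label{thm:T}
Let $\Omega$ be a bounded open set and let $\Sigma$ be any smooth submanifold of $\mathcal Y$. For generic $\psi$ the eigenvalues of $\Omega_\psi$ are simple and $\mathcal J_\psi$ is transverse to $\Sigma$, for every choice of the signs of the eigenfunctions.
\end{thm}

\begin{cor}\label{cor}
For generic $\psi$ the following hold in $\Omega_\psi$.
\begin{enumerate}
\item[(i)] The nodal sets of any finite number of the $\vp_k$ meet transversally. Any $2n+1$ of the $\vp_k$ define an injective immersion of $\Omega_\psi$ in $\R^{2n+1}$.
\item[(ii)] The numbers $\lambda_k$ and $\partial^\alpha\vp_k(x)$, where $k\ge1$, $\alpha$ is a multi-index and $x\in\Omega_\psi\cap\mathbb Q^n$, are algebraically independent over $\mathbb Q$.
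\item[(iii)] No nonzero real polynomial in $x$ and in finitely many of the functions $\partial^\alpha\vp_k(x)$ vanishes on a nonempty open subset of $\Omega_\psi$.
\end{enumerate}
\end{cor}

The set $\Omega$ need not be connected, so deforming one component makes the eigenfunctions generic in all the others. Theorem \ref{thm:T} fails for $n=1$, because $\lambda_2/\lambda_1$ is the same for all intervals. The absence of constraints recalls the theorem of Dipierro, Savin and Valdinoci \cite{DSV} on the local density of $s$-harmonic functions. There the exterior datum is free, whereas here it is zero and only a piece of the boundary moves.

We describe the strategy. The map from domains to spectral data is not a submersion everywhere. For instance, at a ball centred at $0$ the differentials of $\lambda_1$ and $\vp_1(0)$ are proportional, by symmetry. We show instead that submersivity can fail only in infinite codimension. If a linear relation among the differentials persisted in finite codimension, analytic continuation would carry it to domains with long thin tentacles, and hence to the union of the domain with small exterior balls. Since the operator is nonlocal, these balls interact with the domain and with each other. The singularity of $K$ then forces the relation to be trivial.

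Analytic continuation to distant domains was used for the Laplacian by Hillairet and Judge \cite{HJ} and by Privat and Sigalotti \cite{PS}. The idea of differentiating a persistent relation once more with respect to the domain is due to Henry \cite{He}.

Section \ref{sec:dom} deals with domain perturbations and Section \ref{sec:abs} contains an abstract transversality result. In Section \ref{sec:ball} we compute the effect of a small ball. The main step is Proposition \ref{prop:main} in Section \ref{sec:main}. The results above are proved in Sections \ref{sec:T} and \ref{sec:U}, and a regularity estimate is proved in the Appendix.

\section{Domain perturbations}\label{sec:dom}

All domains below are nonempty open subsets of a fixed large ball, and all diffeomorphisms equal the identity outside that ball. We write $\langle u,v\rangle=\int uv$ and $K_y=K(\cdot-y)$. Let $H_D$ be the selfadjoint operator in $L^2(D)$ defined by $\mathcal E$ on $\Hs(D)$. The resolvent $R_D(\zeta)=(H_D-\zeta)^{-1}$ acts on functions on $\R^n$ by restriction and extension by zero. If $\lambda_j$ is simple, the reduced resolvent is
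\begin{equation}\label{eq:red}
R_j=\frac1{2\pi i}\oint\frac{R_D(\zeta)}{\zeta-\lambda_j}\,d\zeta ,
\end{equation}
where the integral is over a small circle around $\lambda_j$. It annihilates $\vp_j$ and inverts $H_D-\lambda_j$ on $\vp_j^\perp$.

By \cite[Theorem 1.2]{GSU}, if $w$ belongs to some space $H^{-l}(\R^n)$ and both $w$ and $\Ds w$ vanish in a nonempty open set, then $w=0$. Outside the support of $w$ one has $\Ds w=-K*w$. This gives the following statement.

\begin{lem}\label{lem:uc}
If $w$ is a compactly supported distribution and $K*w=0$ in a ball disjoint from its support, then $w=0$.
\end{lem}

We write $D_\nu\to D$ for Mosco convergence. This means that every $u\in\Hs(D)$ is an $H^s$ limit of functions $u_\nu\in\Hs(D_\nu)$, and that weak $H^s$ limits of subsequences $u_\nu\in\Hs(D_\nu)$ belong to $\Hs(D)$. By the compact embedding in $L^2$, it implies $R_{D_\nu}(0)\to R_D(0)$ in operator norm. Hence the eigenvalues converge, and so do the resolvents off the spectrum. For a simple eigenvalue the eigenfunctions converge in $L^2$, their sign being always chosen by continuity.

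\begin{lem}\label{lem:conv}
\begin{enumerate}
\item[(a)] If $D_\nu\to D$ and diffeomorphisms $F_\nu$ converge in $C^1$ to a diffeomorphism $F$, then $F_\nu D_\nu\to FD$.
\item[(b)] If $|D_\nu\sm D|\to0$ and $D\sm B_{\rho_\nu}(x_*)\subset D_\nu$ for a point $x_*$ and radii $\rho_\nu\to0$, then $D_\nu\to D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The operators $u\mapsto u\circ F_\nu^{\pm1}$ are uniformly bounded and strongly convergent, both on $H^s$ and on $L^2$.

(b) Weak limits clearly vanish a.e. outside $D$. Let $\chi\in C_c^\infty$ equal $1$ on $B_1$, and put $\chi_\rho=\chi((\cdot-x_*)/\rho)$. Since $n>2s$, the Sobolev inequality and scaling give $\mathcal E(\chi_\rho u,\chi_\rho u)\le C\mathcal E(u,u)$. The left side is $O(\rho^{n-2s})$ for $u\in C_c^\infty$, so by density it tends to $0$ for all $u\in H^s$. Thus $u\in\Hs(D)$ is the limit of $(1-\chi_{\rho_\nu})u\in\Hs(D_\nu)$.
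\end{proof}

To control jets we need a local estimate. Fix a smooth bounded open set $D_\circ$, with distance function $\delta$ and normal coordinates $(\xi,\delta)$ near its boundary. Fix also finitely many generators of the smooth vector fields tangent to $\partial D_\circ$. Let $\|g\|_{l,E}$ be the supremum on $D_\circ\cap E$ of all $|Z_1\cdots Z_jg|$, where $0\le j\le l$ and the $Z_i$ are generators.

\begin{lem}\label{lem:est}
Let $E'\Subset E$ be bounded open sets and $|\zeta|\le\Lambda$. Let $u\in H^s(\R^n;\mathbb C)$ vanish a.e. in $E\sm D_\circ$ and solve $(\Ds-\zeta)u=g$ in $D_\circ\cap E$, with $\|g\|_{l,E}<\infty$ for all $l$. For every $r$ there are $l$ and $C$ such that, with $M=\|u\|_{L^2}+\|g\|_{l,E}$,
\[
\|u\|_{r,E'}+\|\gamma u\|_{C^r(\partial D_\circ\cap E')}\le CM
\]
and, in $D_\circ\cap E'$ near $\partial D_\circ$,
\begin{equation}\label{eq:trace}
\big|\partial_\xi^\alpha(\delta\partial_\delta)^i\big(u/\delta^s-\gamma u(\xi)\big)\big|\le CM\delta^{s/4},\qquad|\alpha|+i\le r .
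\end{equation}
The constants are uniform along a $C^\infty$ convergent sequence of sets $D_\circ$.
\end{lem}

The proof is given in the Appendix. Fix now a compact set $A$, and let $\mathcal D$ be the class of open sets $D$ with $D\cap A=D_\circ\cap A$. A \emph{point functional} is a finite linear combination $T$ of the functionals
\[
u\mapsto\partial^\alpha u(x),\quad x\in D_\circ\cap\operatorname{int}A,\qquad\qquad u\mapsto\partial^\alpha(\gamma u)(\xi),\quad\xi\in\partial D_\circ\cap\operatorname{int}A .
\]
Lemma \ref{lem:est} and the Arzel\`a--Ascoli theorem show that, for solutions $u_\nu$ in a neighbourhood of the points of $T$,
\begin{equation}\label{eq:star}
Tu_\nu\to Tu\quad\text{if $u_\nu\to u$ in $L^2$ and $\zeta_\nu$, $\|g_\nu\|_{l,E}$ are bounded for each $l$.}
\end{equation}
In particular $T\vp_j$, for $\lambda_j$ simple, and $TR_D(\zeta)g$, for $g$ smooth near $\overline D$, are continuous with respect to $D\in\mathcal D$. They are also analytic.

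\begin{lem}\label{lem:an}
Let $D\in\mathcal D$, let $e_1,\dots,e_N\in X$ vanish on $A$, and let $D^t=(I+\sum t_ie_i)D$. Let $\lambda_j(D)$ be simple, $T$ a point functional and $y\notin\overline D$. Then the quantities
\[
\lambda_j,\qquad T\vp_j,\qquad \partial_y^\alpha\langle K_y,\vp_j\rangle,\qquad \partial_y^\alpha TR_jK_y,
\]
computed for $D^t$, extend to bounded holomorphic functions on a ball around $0$ in $\mathbb C^N$. The radius and the bounds are locally uniform in $y$ and in the points of $T$. For the first two quantities they depend on $D$ and the $e_i$ only through upper bounds for $\lambda_j$ and $\|e_i\|_{C^1}$ and a lower bound for the distance from $\lambda_j$ to the other eigenvalues.

For any finite group of eigenvalues separated from the others, the symmetric polynomials of the group are analytic in $t$.
\end{lem}

\begin{proof}
Put $F=I+\sum t_ie_i$, $J=\det DF$ and
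\begin{equation}\label{eq:form}
\mathcal B_F(u,v)=\frac12\iint(u(x)-u(x'))(v(x)-v(x'))K(Fx-Fx')J(x)J(x')\,dx\,dx' .
\end{equation}
Extend $K$ by $K(z)=C_{n,s}(z\cdot z)^{-(n+2s)/2}$. For small complex $t$, the ratio $K(Fx-Fx')/K(x-x')$ is holomorphic in $t$ and equals $1+O(|t|)$ uniformly in $x,x'$. Define $G_t:L^2\to\Hs(D)$ by $\mathcal B_F(G_tf,v)=\int fvJ$ for all $v\in\Hs(D)$. Then $G_t$ is holomorphic, and $\|G_t-G_0\|\le C|t|$ uniformly in $D$. For real $t$, composition with $F$ conjugates $G_t$ to $R_{D^t}(0)$.

Analytic perturbation theory \cite[Chapter VII]{K} gives the claims on eigenvalues. It also shows that $u_t=\vp_j\circ F$, normalized by $\int u_t^2J=1$, is holomorphic and bounded in $L^2$. The same holds for $u_t=(R_{D^t}(\zeta)K_y)\circ F$, with $\zeta$ on the circle in \eqref{eq:red}, since $K_y\circ F$ is holomorphic in $t$ on $\overline D$. This settles $\langle K_y,\vp_j\rangle$.

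Since $F=I$ on $A$, for real $t$ both functions $u_t$ satisfy, in $D\cap\operatorname{int}A$,
\[
(\Ds-\zeta)u_t(x)=g(x)+\int_{\R^n\sm A}\big[K(x-Fx')J(x')-K(x-x')\big]u_t(x')\,dx' .
\]
Here $\zeta=\lambda_j(D^t)$ and $g=0$ in the first case, and $g=K_y$ in the second. By analytic continuation the equation holds for complex $t$. Its right side is smooth in $\operatorname{int}A$ near $\overline D$, with locally uniform bounds, so Lemma \ref{lem:est} bounds $Tu_t$. By mollification and \eqref{eq:trace}, $Tu_t$ is a uniform limit of $L^2$-continuous linear functionals of $u_t$. Hence it is holomorphic. The same argument applies with $\partial_y^\alpha K_y$ in place of $K_y$.
\end{proof}

The next proposition turns an identity for small deformations into an identity for sets with a different topology. Let $B$ be an open ball which meets $D$. We use three families:
\begin{itemize}
\item $\mathcal N$ consists of the open sets $D'$ with $D'\sm B=D\sm B$;
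\item $\mathcal S\subset\mathcal N$ consists of the unions of $D$ with finitely many balls, possibly none, whose closures are disjoint and lie in $B\sm\overline D$;
\item $\mathcal O$ consists of the fields $g\in C_c^\infty(B,\R^n)$ for which $I+g$ is a diffeomorphism.
\end{itemize}

\begin{prop}\label{prop:cont}
Let $\Psi:\mathcal N\to\R^q$ be sequentially continuous, and let $\mathcal V$ be a $C^1$-dense subset of $C_c^\infty(B,\R^n)$. Suppose that, for every space $V$ spanned by finitely many elements of $\mathcal V$, the map $g\mapsto\Psi((I+g)D)$ is real analytic on $\mathcal O\cap V$ and vanishes near $0$. Then $\Psi=0$ on $\mathcal S$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the group of diffeomorphisms joined to $I$ by a smooth isotopy with compact support in $B$. The set $\mathcal O$ is open for the $C^1$ norm. So such an isotopy can be approximated in $C^1$ by a polygonal path in $\mathcal O$ which starts at $0$ and has its other vertices in $\mathcal V$. This path lies in one of the spaces $V$, and $\Psi$ vanishes along it by analyticity. By Lemma \ref{lem:conv}(a), $D$ belongs to
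\[
\mathcal C=\{D'\in\mathcal N:\Psi(GD')=0\text{ for all }G\in\mathcal G\}.
\]
The class $\mathcal C$ is $\mathcal G$-invariant, and it is closed by the same lemma. By induction on the number of balls, it remains to show the following. If $D'\in\mathcal S$ and $S$ is a ball with $\overline S\subset B\sm\overline{D'}$, then $G_\nu D'\to D'\cup S$ for suitable $G_\nu\in\mathcal G$.

Follow a segment from the centre of $S$ towards a point of $D'\cap B$, and stop at the first point $x_*\in\overline{D'}$. Call $\sigma$ the segment so obtained. For small $\rho$, let $E_\rho\subset B$ be the union of $B_\rho(x_*)$ and of the $\eta$-neighbourhood of $\overline S\cup(\sigma\sm B_{\rho/2}(x_*))$. Here $\eta<\rho$ is so small that this neighbourhood misses $\overline{D'}$.

The open set $E_\rho$ is connected. It contains $\overline S$, and it contains the closure of some ball $S'\subset D'$. By shrinking $S'$, moving it along a path and inflating it, we obtain $G_\rho\in\mathcal G$, supported in $E_\rho$, with $G_\rho S'=S$. Then
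\[
(D'\cup S)\sm B_\rho(x_*)\subset G_\rho D'\subset D'\cup E_\rho .
\]
Since $n\ge2$ we have $|E_\rho\sm S|\to0$, and Lemma \ref{lem:conv}(b) applies.
\end{proof}

\section{An abstract result}\label{sec:abs}

Let $\Phi$ be a function of $t=(t_1,t_2,\dots)$ which is real analytic in each finite set of variables, the others being fixed. Let $\mathcal A$ be the countable ring of formal polynomials, with integer coefficients, in the partial derivatives $\partial_t^\alpha\Phi$. Each element of $\mathcal A$ defines a function of $t$.

The \emph{rank} of $\Phi$ at $t^0$ is the supremum of the integers $c\ge0$ with the following property: there are $f_1,\dots,f_c\in\mathcal A$ which vanish at $t^0$ and whose Jacobian matrix has a nonzero $c\times c$ minor at $t^0$. The next lemma is a standard device of real analytic geometry; compare \cite[Section 5]{Wi}.

\begin{lem}\label{lem:pers}
Let $0$ be a critical point of $\Phi$ of finite rank $c$. Let $f=(f_1,\dots,f_c)$ realize the rank, with $\det\partial f/\partial(t_1,\dots,t_c)\neq0$ at $0$. Then, for every $N\ge c$,
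\[
\Phi=\Phi(0)\quad\text{and}\quad\partial_1\Phi=\dots=\partial_N\Phi=0\qquad\text{on }\{t\in\R^N:f(t)=0\}\text{ near }0 .
\]
\end{lem}

\begin{proof}
For $c<i\le N$ put $L_ig=\det\partial(f_1,\dots,f_c,g)/\partial(t_1,\dots,t_c,t_i)$. The vector fields $L_i$ preserve $\mathcal A$. Near $0$ they form a frame of the analytic manifold $\{f=0\}$. If $g\in\mathcal A$ vanishes at $0$, so does $L_ig$, because $c$ is maximal. By induction, the restriction of $g$ to the manifold vanishes to infinite order at $0$, hence identically near $0$. Apply this to $g=\partial_i\Phi$.
\end{proof}

Let $Q=\prod_{i\ge1}(-\eta_i,\eta_i)$, with the product topology and the product probability measure, and let $M$ be a finite dimensional manifold. Let $\mathcal J:Q\times M\to\R^q$ be analytic in each finite set of the variables $t_i$, and jointly smooth in these variables and in $x\in M$. We assume that $\mathcal J$ and all its partial derivatives are continuous on $Q\times M$.

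\begin{thm}\label{thm:abs}
Suppose that, for all $x\in M$ and $\tau\in\R^q\sm\{0\}$, every critical point of $t\mapsto\tau\cdot\mathcal J(t,x)$ has infinite rank. Let $\Sigma\subset M\times\R^q$ be a submanifold. Then, for almost every $t$, the map $x\mapsto(x,\mathcal J(t,x))$ is transverse to $\Sigma$.
\end{thm}

\begin{proof}
Let $p=(x,\tau)$ and $d=\dim M+q$. Taking $\Phi=\tau\cdot\mathcal J$, we regard the elements of $\mathcal A$ as functions of $(t,p)$. Fix $f\in\mathcal A^{d+1}$ and a set $I$ of $d+1$ indices, and freeze the variables $t_i$ with $i\notin I$. The set $\{(t_I,p):f=0,\ \det\partial f/\partial t_I\ne0\}$ is a manifold of dimension $d$. So its projection on the variables $t_I\in\R^{d+1}$ is a null set.

There are countably many pairs $(f,I)$. By Fubini's theorem, for almost every $t$ the rank is at most $d$ for all $p$. For such $t$ the hypothesis shows that the vectors $\partial_i\mathcal J(t,x)$ span $\R^q$ for every $x$.

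Now fix $N$ and freeze the $t_i$ with $i>N$. On the open set where $\partial_1\mathcal J,\dots,\partial_N\mathcal J$ span $\R^q$, the map $(t_1,\dots,t_N,x)\mapsto(x,\mathcal J)$ is a submersion. By the parametric transversality theorem, for almost every $(t_1,\dots,t_N)$ the required transversality holds at all $x$ in the corresponding slice of this set. We conclude by Fubini's theorem and a union over $N$. All exceptional sets above are measurable, being countable unions of projections of closed sets along compact factors.
\end{proof}

\section{Adding a small ball}\label{sec:ball}

Let $D\in\mathcal D$ and $z\notin\overline D\cup A$. Let $D_\eps=(I+h_\eps)D$, where the fields $h_\eps\in X$ vanish on $A$ and tend to $0$ in $C^1$. Put
\[
D_\eps^+=D_\eps\cup B_\eps(z),\qquad \kappa=\eps^{n+2s}\int_{B_1}R_{B_1}(0)1>0 .
\]
For a quantity $\mathcal Q$ depending on the domain we set
\[
\dot{\mathcal Q}=\lim_{\eps\to0}\frac{\mathcal Q(D_\eps^+)-\mathcal Q(D_\eps)}{\kappa}.
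\]
Let $f,g$ be square integrable near $\overline D$ and continuous near $z$. We consider two kinds of functionals $\ell$. Either $\ell=\langle f,\cdot\rangle$, and we put $\ell_z=f(z)$. Or $\ell$ is a point functional, and then we put $\ell_z=0$ and assume $g$ smooth near $\overline D$. Finally let
\[
U_j(y)=\langle K_y,\vp_j\rangle,\qquad y\notin\overline D .
\]

\begin{lem}\label{lem:ball}
Locally uniformly for $\zeta$ outside the spectrum of $H_D$,
\begin{equation}\label{eq:dR}
\big(\ell R(\zeta)g\big)^{\textstyle\cdot}=\big(\ell_z+\ell R_D(\zeta)K_z\big)\big(g(z)+\langle K_z,R_D(\zeta)g\rangle\big).
\end{equation}
If $\lambda_j(D)$ is simple, then
\begin{equation}\label{eq:dphi}
\dot\lambda_j=-U_j(z)^2,\qquad(\ell\vp_j)^{\textstyle\cdot}=U_j(z)\big(\ell_z+\ell R_jK_z\big).
\end{equation}
\end{lem}

\begin{proof}
Both $D_\eps$ and $D_\eps^+$ converge to $D$. Split $u=R_{D_\eps^+}(\zeta)g$ into its part $u'$ on $D_\eps$ and its part $u''$ on $B_\eps(z)$. Then
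\begin{equation}\label{eq:sys}
(H_{D_\eps}-\zeta)u'=g+K*u'',\qquad(H_{B_\eps(z)}-\zeta)u''=g+K*u' .
\end{equation}
On $B_\eps(z)$ the function $g+K*u'$ tends uniformly to the constant $\Gamma=g(z)+\langle K_z,R_D(\zeta)g\rangle$. By scaling, $\eps^{-2s}u''(z+\eps\,\cdot)\to\Gamma R_{B_1}(0)1$ in $L^2(B_1)$. Therefore
\begin{equation}\label{eq:mass}
u''/\kappa\rightharpoonup\Gamma\delta_z\text{ as measures},\qquad\|u''\|_{L^2}^2=O(\eps^{n+4s})=o(\kappa),
\end{equation}
where $\delta_z$ is the Dirac mass. In particular $K*u''/\kappa\to\Gamma K_z$ in $C^\infty$ near $\overline D$. Since $u-R_{D_\eps}(\zeta)g=u''+R_{D_\eps}(\zeta)(K*u'')$, formula \eqref{eq:dR} follows, using \eqref{eq:star} if $\ell$ is a point functional.

Next let $(\lambda^+,u)$ and $(\lambda,\vp)$ be the $j$-th eigenpairs of $D_\eps^+$ and $D_\eps$. Then \eqref{eq:sys} holds with $g=0$ and $\zeta=\lambda^+$, and \eqref{eq:mass} holds with $\Gamma=U_j(z)$. Put $a=\langle u',\vp\rangle$, so that $a\to1$. The first equation in \eqref{eq:sys} gives
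\[
(\lambda-\lambda^+)a=\langle K*u'',\vp\rangle,\qquad u'=a\vp+\frac1{2\pi i}\oint\frac{R_{D_\eps}(\zeta)(K*u'')}{\zeta-\lambda^+}\,d\zeta .
\]
Here $\langle K*u'',\vp\rangle=\kappa U_j(z)^2+o(\kappa)$. The last term, divided by $\kappa$, tends to $U_j(z)R_jK_z$ in $L^2$ and under point functionals. Finally $a^2=1-\|u''\|_{L^2}^2+O(\kappa^2)$, so $a=1+o(\kappa)$. This proves \eqref{eq:dphi}.
\end{proof}

As a first application we recover the simplicity theorem of \cite{FGMP}, in the localized form that we need. Here $A=\emptyset$.

\begin{lem}\label{lem:simple}
For every $k$, the set of $\psi\in\mathcal X$ for which $\lambda_1,\dots,\lambda_k$ are simple is open and dense.
\end{lem}

\begin{proof}
Openness follows from continuity. For density it suffices to split one multiple eigenvalue $\lambda$ of $D=\Omega_\psi$ by an arbitrarily small field in $X$, and to repeat this finitely many times.

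Let $B\subset O$ be a ball centred on the boundary of $\overline D$, and fix a circle around $\lambda$ which separates it from the other eigenvalues. By Lemma \ref{lem:conv}(b), if $B$ is small, every $D'\in\mathcal N$ has no eigenvalue on the circle and the same number of eigenvalues inside it. Let $\Psi(D')$ be the sum of the squared differences of those inside.

If no small field splits $\lambda$, Lemma \ref{lem:an} and Proposition \ref{prop:cont} give $\Psi=0$ on $\mathcal S$. So, for $z\in B\sm\overline D$, the set $D^+=D\cup B_\eps(z)$ has a single eigenvalue $\lambda^+$ inside the circle. Thus $\oint(\zeta-\lambda^+)R_{D^+}(\zeta)\,d\zeta=0$. For orthonormal eigenfunctions $\vp_a,\vp_b$ of $D$ with eigenvalue $\lambda$, formula \eqref{eq:dR} reads
\[
\langle\vp_a,R_{D^+}(\zeta)\vp_b\rangle=\frac{\delta_{ab}}{\lambda-\zeta}+\kappa\frac{U_a(z)U_b(z)}{(\lambda-\zeta)^2}+o(\kappa).
\]
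Integrating, we find $\kappa U_a(z)U_b(z)=(\lambda-\lambda^+)\delta_{ab}+o(\kappa)$. A matrix of size at least two and rank at most one is a multiple of the identity only if it is zero. Hence $U_a=0$ in $B\sm\overline D$, against Lemma \ref{lem:uc}.
\end{proof}

\section{Critical points have infinite rank}\label{sec:main}

Let $D\in\mathcal D$ have simple eigenvalues $\lambda_1,\dots,\lambda_k$. Assume that there is a point $z_0\in O\sm A$ on the boundary of $\overline D$, and put $O_0=O\sm(A\cup\{z_0\})$.

We call a sequence $e_i\in C_c^\infty(O_0,\R^n)\sm\{0\}$ \emph{rich} if, for every nonempty open $E\subset O_0$, the $e_i$ supported in $E$ are $C^1$-dense in $C_c^\infty(E,\R^n)$. Such sequences exist, because it is enough to consider finite unions $E$ of rational balls. Fix one and write $h_t=\sum t_ie_i$.

Let $b_j\in\R$ and let $T_j$ be real point functionals. If some $T_j$ involves boundary points, we assume that $D$ is smooth. For $D'\in\mathcal D$ close to $D$ put
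\[
\Phi(D')=\sum_{j=1}^k\big(b_j\lambda_j(D')+T_j\vp_j(D')\big).
\]

\begin{prop}\label{prop:main}
If $t=0$ is a critical point of finite rank of $t\mapsto\Phi((I+h_t)D)$, then all $b_j$ and all coefficients of the $T_j$ vanish.
\end{prop}

\begin{proof}
\emph{Step 1: the relation persists when balls are added.}
Let $c$ and $f$ be as in Lemma \ref{lem:pers}, after renumbering the variables. Choose $N\ge c$ so that $f$ involves only derivatives in $t_1,\dots,t_N$. The fields $e_1,\dots,e_N$ vanish near $z_0$. Since punctured balls are connected, $z_0$ is not isolated in the boundary of $\overline D$. So there is a ball $B\subset O_0$, centred on this boundary, on which $e_1,\dots,e_N$ vanish. It meets both $D$ and $\R^n\sm\overline D$.

For $D'\in\mathcal N$ and small $t\in\R^N$ put $\Phi_{D'}(t)=\Phi((I+h_t)D')$, and let $f_{D'}$ be the expression $f$ computed from $\Phi_{D'}$. We use Lemmas \ref{lem:conv} and \ref{lem:an} together with Vitali's theorem. If $B$ is small, the functions $\Phi_{D'}$ are holomorphic and uniformly bounded on a fixed complex ball, and they depend continuously on $D'$. As $B$ shrinks to its centre, they converge to $\Phi_D$ with all derivatives, uniformly in $D'\in\mathcal N$.

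We may therefore fix $B$ so that, in a fixed small ball of $\R^c\times\{0\}\subset\R^N$, each $f_{D'}$ has exactly one zero $t(D')$, and in that ball
\begin{equation}\label{eq:inv}
|t-t(D')|\le C|f_{D'}(t)| .
\end{equation}
Note that $t(D)=0$. If $c=0$ we simply have $t(D')=0$. Define the continuous map
\[
\Psi(D')=\big(\Phi_{D'}-\Phi(D),\ \partial_1\Phi_{D'},\dots,\partial_c\Phi_{D'}\big)\big|_{t=t(D')} .
\]

For $g\in\mathcal O$ and $t\in\R^N$ we have $(I+h_t)\circ(I+g)=I+h_t+g$, because $h_t=0$ on $B$. Let $V$ be spanned by finitely many $e_i$ supported in $B$. By Lemma \ref{lem:an} and the implicit function theorem, $\Psi((I+g)D)$ is analytic on $\mathcal O\cap V$. For small $g\in V$, the coefficients of the field $h_{t((I+g)D)}+g$ form a zero of $f$ close to $0$. So $\Psi((I+g)D)=0$ by Lemma \ref{lem:pers}. Proposition \ref{prop:cont} now gives
\begin{equation}\label{eq:Psi}
\Psi=0\quad\text{on }\mathcal S .
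\end{equation}

\emph{Step 2: an identity outside the domain.}
For any of the domains considered, and for $y,y'$ outside its closure, set
\begin{gather*}
W_j(y)=T_jR_jK_y-b_jU_j(y),\\
P(y,y')=\sum_{j=1}^k\big(U_j(y)W_j(y')+W_j(y)U_j(y')\big).
\end{gather*}
By Lemma \ref{lem:est}, the formula $\langle w_j,g\rangle=T_jR_jg-b_j\langle\vp_j,g\rangle$ defines a distribution supported in the closure of the domain. We have $W_j=K*w_j$, so $P$ is real analytic.

For $D'\in\mathcal S$ let $P_{D'}$ be the kernel $P$ of the corrected domain $D^*=(I+h_{t(D')})D'$. This domain coincides with $D'$ in $B$. We claim that
\begin{equation}\label{eq:diag}
P_{D'}(z,z)=0\qquad\text{for all }D'\in\mathcal S,\ z\in B\sm\overline{D'} .
\end{equation}

Put $D''=D'\cup B_\eps(z)\in\mathcal S$, $t'=t(D')$ and $t_\eps=t(D'')$. Lemma \ref{lem:ball}, applied along convergent sequences of parameters $t$, shows that $\Phi_{D''}-\Phi_{D'}=O(\kappa)$ uniformly on a real ball of $\R^N$. All derivatives of this difference are uniformly bounded. By interpolation, each of them is $O(\kappa^{3/4})$ on a smaller ball. Hence $f_{D''}(t')=O(\kappa^{3/4})$, and \eqref{eq:inv} gives
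\begin{equation}\label{eq:t}
|t_\eps-t'|^2=O(\kappa^{3/2})=o(\kappa).
\end{equation}

By \eqref{eq:Psi} and \eqref{eq:t},
\[
\Phi_{D''}(t_\eps)=\Phi(D),\qquad\Phi_{D'}(t_\eps)=\Phi(D)+o(\kappa).
\]
Apply Lemma \ref{lem:ball} at $D^*$, with $D_\eps=(I+h_{t_\eps})D'$, so that $D_\eps^+=(I+h_{t_\eps})D''$. We obtain $\dot\Phi=0$. On the other hand \eqref{eq:dphi} gives $\dot\Phi=\sum_jU_j(z)W_j(z)$. This proves \eqref{eq:diag}.

\emph{Step 3: the kernel vanishes to infinite order.}
We claim that $\partial_y^\alpha P_{D'}(y,z)|_{y=z}=0$ for all $\alpha$, all $D'\in\mathcal S$ and all $z\in B\sm\overline{D'}$. Suppose not. Let $\mu$ be the least order $|\alpha|$ for which this fails for some $D'$ and $z$, and fix such $D'$ and $z$. By \eqref{eq:diag}, $\mu\ge1$. Write $P=P_{D'}$. There are a unit vector $\omega$ and a number $a\ne0$ such that
\begin{equation}\label{eq:taylor}
P(z+\rho\omega,z)=a\rho^\mu+O(\rho^{\mu+1}).
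\end{equation}

We add the ball $B_\eps(z)$ as in Step 2. Let $y,y'\neq z$ be close to $z$. By \eqref{eq:red}, \eqref{eq:dR} and \eqref{eq:dphi},
\[
\dot U_j(y)=K(y-z)U_j(z)+\dots,\qquad\dot W_j(y)=K(y-z)W_j(z)+\dots
\]
The omitted terms depend on $y$ only through the restriction of $K_y$ to $\overline{D^*}$, so they are smooth across $y=z$. Hence
\begin{equation}\label{eq:dP}
\dot P(y,y')=K(y-z)P(z,y')+K(y'-z)P(y,z)+S(y,y'),
\end{equation}
with $S$ smooth near $(z,z)$. These formulas may be differentiated in $y$, because Lemma \ref{lem:ball} applies to $\partial_y^\alpha K_y$ as well.

For a kernel $\Pi$ put $(\mathcal L\Pi)(y)=(\omega\cdot\nabla_y)^{\mu-1}\Pi(y,y')|_{y'=y}$. Let $p(y,t)$ be the result of applying $\mathcal L$ to the kernel of $(I+h_t)D'$. By Lemma \ref{lem:an}, $p$ is smooth near $(z,t')$. Since $\mu$ is minimal over the whole family $\mathcal S$, both $p(y,t')$ and $(\mathcal LP_{D''})(y)$ vanish. So, for each fixed $y\ne z$ near $z$, Taylor's formula and \eqref{eq:t} give
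\[
0=\sum_{i=1}^c\frac{(t_\eps-t')_i}{\kappa}\,\partial_{t_i}p(y,t')+(\mathcal L\dot P)(y)+o(1).
\]
A finite dimensional space of functions is closed under pointwise limits. Therefore $\mathcal L\dot P$ is a linear combination of the functions $\partial_{t_i}p(\cdot,t')$. In particular it is bounded near $z$.

We now compute it at $y=z+\rho\omega$, with $\rho\downarrow0$. Put $\beta=n+2s$. By \eqref{eq:taylor}, \eqref{eq:dP} and the symmetry of $P$,
\[
\mathcal L\dot P=C_{n,s}\,a\,\rho^{1-\beta}\Big[(-1)^{\mu-1}\prod_{i=0}^{\mu-2}(\beta+i)+\mu!\Big]+O(\rho^{2-\beta})+O(1).
\]
For $\mu=1$ the bracket equals $2$. For $\mu\ge2$ it is nonzero, because $\beta>2$ makes the product larger than $\mu!$. So $\mathcal L\dot P$ is unbounded. This contradiction proves the claim.

\emph{Step 4: conclusion.}
We return to $D$ and fix a ball $B'\subset B\sm\overline D$. By Step 3 and analyticity, $P_D=0$ on $B'\times B'$. By Lemma \ref{lem:uc}, $U_1,\dots,U_k$ are linearly independent on $B'$. Apply to $P_D$, in the variable $y'$, linear functionals dual to the $U_j$. We find that each $W_j$ is a linear combination of $U_1,\dots,U_k$ on $B'$. By Lemma \ref{lem:uc} again, $w_j$ is a linear combination of $\vp_1,\dots,\vp_k$. Hence there are constants $a_{ji}$ with
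\begin{equation}\label{eq:w}
T_jR_jg=\sum_ia_{ji}\langle\vp_i,g\rangle\qquad\text{for all }g\in C^\infty(\R^n).
\end{equation}
Take $g=(\Ds-\lambda_j)v$ with $v\in C_c^\infty(D)$. Then $R_jg=v-\langle v,\vp_j\rangle\vp_j$, and we obtain
\begin{equation}\label{eq:L2}
T_jv=(T_j\vp_j)\langle\vp_j,v\rangle+\sum_ia_{ji}(\lambda_i-\lambda_j)\langle\vp_i,v\rangle .
\end{equation}

If $D$ is smooth, \eqref{eq:L2} also holds for $v=\delta^sv_0$, with $v_0$ smooth and supported near $\partial D$. Indeed $\Ds v\in C^\infty(\overline D)$ by the transmission property \cite{G}. Let $\theta$ be smooth, with $\theta=0$ near $0$ and $\theta=1$ on $[1,\infty)$. The functions $g_\nu=\Ds v-\lambda_j\theta(\nu\delta)v$ belong to $C^\infty(\overline D)$. They converge to $g$ in $L^2(D)$ and are bounded in each norm $\|\cdot\|_{l,E}$. By \eqref{eq:star} we may pass to the limit in \eqref{eq:w}.

Now cut off $v$ to smaller and smaller neighbourhoods of the points of $T_j$. The left side of \eqref{eq:L2} does not change, and the right side tends to $0$. The jets of $v$ and $\gamma v$ at these points are arbitrary, so all coefficients of $T_j$ vanish. Then $W_j=-b_jU_j$, and $P_D=0$ becomes $\sum_jb_jU_j(y)U_j(y')=0$. By linear independence all $b_j$ vanish.
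\end{proof}

\section{Proof of Theorem \ref{thm:T}}\label{sec:T}

Take $m$ points of $\Omega$ and $m'$ points of $\partial\Omega$, all distinct. Let $A_0$ be a union of disjoint closed balls centred at them. We choose the balls so small that:
\begin{itemize}
\item the first $m$ lie in $\Omega$;
\item each of the others meets $\partial\Omega$ inside a coordinate chart;
\item $A_0$ misses some point of $O$ on the boundary of $\overline\Omega$.
\end{itemize}
Let $M_0\subset\Omega^m\times(\partial\Omega)^{m'}$ be the set of configurations with each point in the corresponding open ball. Let $L\subset M_0$ and $\Sigma_0\subset\Sigma$ be compact. We identify $\Omega$ with $\Omega_\psi$ through $I+\psi$.

Let $\mathcal U$ be the set of $\psi\in\mathcal X$ such that $\lambda_1,\dots,\lambda_k$ are simple and, for all choices of signs, $\mathcal J_\psi$ is transverse to $\Sigma$ at the points of $L\cap\mathcal J_\psi^{-1}(\Sigma_0)$. Countably many sets $L$ cover all configurations, and countably many sets $\Sigma_0$ cover $\Sigma$. In view of Lemma \ref{lem:simple}, it suffices to prove that $\mathcal U$ is open and dense.

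Suppose that $\psi_\nu\to\psi\in\mathcal U$. Then the first $k$ eigenvalues converge and the eigenfunctions converge in $L^2$. By Lemma \ref{lem:est}, $\mathcal J_{\psi_\nu}\to\mathcal J_\psi$ in $C^1$ near $L$. So $\mathcal U$ is open.

For density, Lemma \ref{lem:simple} allows us to start from a field $\psi$ such that the first $k$ eigenvalues of $D=\Omega_\psi$ are simple. Put $A=(I+\psi)A_0$. Take $D_\circ=D$ if $\Omega$ is smooth, and let $D_\circ$ be a large ball otherwise. Choose $z_0$ and a rich sequence $(e_i)$ as in Section \ref{sec:main}.

Let the $\eta_i$ decrease so fast that $h_t=\sum t_ie_i$ converges in $X$, uniformly for $t\in Q$, and stays in a prescribed small neighbourhood of $0$. Define $\psi_t$ by
\[
I+\psi_t=(I+h_t)\circ(I+\psi).
\]
Then $\psi_t$ is as close to $\psi$ as we wish, it equals $\psi$ on $A_0$, and the first $k$ eigenvalues stay simple. In coordinates we may write $\mathcal J_{\psi_t}(x)=(x,\mathcal J(t,x))$ for $x\in M_0$. By Lemmas \ref{lem:est} and \ref{lem:an} and Vitali's theorem, $\mathcal J$ has the regularity required in Theorem \ref{thm:abs}.

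Each function $\tau\cdot\mathcal J(t,x)$ has the form $\Phi((I+h_t)D)$, and the components of $\tau$ are the numbers $b_j$ and the coefficients of the $T_j$. Fix $t^0\in Q$ and put $F=I+h_{t^0}$. Then
\[
I+h_{t^0+t}=\Big(I+\sum t_i\,e_i\circ F^{-1}\Big)\circ F .
\]
The map $F$ fixes $A$ and $z_0$ and preserves $O_0$, so the sequence $(e_i\circ F^{-1})$ is again rich. Proposition \ref{prop:main}, applied to $FD$, shows that $t^0$ is not a critical point of finite rank when $\tau\neq0$. Theorem \ref{thm:abs}, used for each of the finitely many choices of signs, gives $\psi_t\in\mathcal U$ for almost every $t$. Hence $\mathcal U$ is dense. \qed

\section{Proofs of Theorem \ref{thm:U} and Corollary \ref{cor}}\label{sec:U}

We apply Theorem \ref{thm:T} to countably many submanifolds. If the codimension of $\Sigma$ exceeds $nm+(n-1)m'$, transversality means that $\mathcal J_\psi$ avoids $\Sigma$. We denote by $u_j$ the jet variables corresponding to $\vp_j$.

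\begin{proof}[Proof of Theorem \ref{thm:U}]
For $(m,m')=(1,0)$, transversality to $\{u_k=0\}$ says that zero is a regular value of $\vp_k$. Transversality to $\{\nabla u_k=0\}$ says that $\vp_k$ is a Morse function. For $(m,m')=(2,0)$, the conditions $\nabla u_k(x_1)=\nabla u_k(x_2)=0$ and $u_k(x_1)=u_k(x_2)$ have codimension $2n+1$, so they never hold together. This proves (i). The first two arguments, with $(m,m')=(0,1)$, give the statement on $\gamma\vp_k$.

Near the boundary, \eqref{eq:trace} gives
\[
\nabla_\xi\vp_k=\delta^s\big(\nabla_\xi\gamma\vp_k+o(1)\big),\qquad\partial_\delta\vp_k=\delta^{s-1}\big(s\,\gamma\vp_k+o(1)\big)
\]
uniformly as $\delta\to0$. The function $|\gamma\vp_k|+|\nabla_\xi\gamma\vp_k|$ has a positive minimum, so there are no critical points near the boundary. The critical points are isolated, hence finitely many. Finally $\vp_k$ is continuous on $\R^n$ and vanishes on the boundary of each nodal domain. So each nodal domain contains a critical point.
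\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For the nodal sets use the submanifolds $\{u_{j_1}=\dots=u_{j_l}=0\}$. Equality of $2n+1$ functions at two points has codimension $2n+1>2n$. The $(2n+1)\times n$ matrices of any given rank less than $n$ form a manifold of codimension at least $n+2>n$.

(ii) Fix distinct rational points $x_1,\dots,x_m$ and a nonzero polynomial with rational coefficients in the eigenvalues and in the jets at these points. Its zero set is a finite union of manifolds of positive codimension. If we also prescribe the source points, we obtain submanifolds of $\mathcal Y$ of codimension greater than $nm$. These are avoided.

(iii) Suppose that such a polynomial exists, and let $d$ be the transcendence degree of the field generated by its coefficients. Choose $d+1$ rational points of the open set at which the polynomial in the jet variables is nonzero. Let $l$ be the number of jet variables. The jets at these points, together with the coefficients, generate a field of transcendence degree at most $d+(d+1)(l-1)<(d+1)l$. This contradicts (ii).
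\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:est}]
It suffices to work near a point $x_0\in\overline{D_\circ}\cap E$. Choose a smooth open set $D_1\subset D_\circ$, with $\overline{D_1}\subset E$, which coincides with $D_\circ$ in a ball $B_0\Subset E$ centred at $x_0$. We take $D_1$ so small that $\lambda_1(D_1)>2\Lambda$. All cutoffs $\chi,\chi_1$ belong to $C_c^\infty(B_0)$, so that $\chi u\in\Hs(D_1)$. Testing the equation with $\chi^2\bar u$ gives $\|\chi u\|_{H^s}\le CM$.

\emph{Tangential derivatives.} Let $H^a_l$ be the space of $f$ such that $Z_1\cdots Z_jf\in H^a(\R^n)$ for $0\le j\le l$ and all compactly supported smooth fields $Z_i$ tangent to $\partial D_1$. We first show that if $v\in\Hs(D_1)$ solves $(\Ds-\zeta)v=f$ in $D_1$, with $f\in H^{-s}_l$, then $v\in H^s_l$, with the corresponding bound.

Let $F_\sigma$ be the composition of the flows of $Z_1,\dots,Z_l$ at times $\sigma_1,\dots,\sigma_l$, and let $J_\sigma$ be its Jacobian. It preserves $D_1$. With the notation \eqref{eq:form}, the function $v_\sigma=v\circ F_\sigma$ satisfies
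\[
\mathcal B_{F_\sigma}(v_\sigma,w)-\zeta\int v_\sigma wJ_\sigma=\langle(f\circ F_\sigma)J_\sigma,w\rangle\qquad\text{for all }w\in\Hs(D_1).
\]
The form on the left is coercive and smooth in $\sigma$. The datum is of class $C^l$ in $\sigma$ with values in $H^{-s}$. So $\sigma\mapsto v_\sigma$ is of class $C^l$ with values in $H^s$, which is the assertion.

We apply this to $v=\chi u$. If $\chi_1=1$ near the support of $\chi$, the datum is
\[
f=\chi g+[\Ds,\chi](\chi_1u)+\chi\,K*((1-\chi_1)u),
\]
where $g$ is extended by zero. The last term is smooth. On bounded sets the commutator is a pseudodifferential operator of order $2s-1$, and so are its iterated commutators with vector fields. Hence, if $\chi_1u\in H^s_l$, the middle term belongs locally to $H^{1-s}_l\subset H^{-s}_{l+1}$. By induction, $\chi u\in H^s_l$ for all $l$ and all $\chi$, with bound $CM$. This proves the lemma near interior points. From now on $x_0\in\partial D_\circ$.

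\emph{Boundedness.} By Kato's inequality, $\Ds|u|\le\Lambda|u|+|g|$ weakly in $B_0$. Take $0\le\chi\le1$ with $\chi=1$ near $x_0$, and put $w=\chi|u|$. Then $\Ds w\le\Lambda w+CM$ in a smaller ball $B'$. Let $I_{2s}$ be the Riesz potential. The function $w-I_{2s}(\Lambda w+CM1_{B'})$ is $s$-subharmonic in $B'$. By the mean value inequality, $w\le\Lambda I_{2s}w+CM$ in a still smaller ball. Each use of this bound improves the local integrability of $u$ by a fixed amount. After finitely many steps we get $|u|\le CM$ near $x_0$.

\emph{The trace.} We use \cite[Theorem 1.2]{RS}. It states that if $v$ is bounded, $v=0$ in $B'\sm D_\circ$ and $\Ds v=f\in L^\infty$ in $B'\cap D_\circ$, then for $a<s$ the $C^a$ norm of $v/\delta^s$ in a smaller ball is at most $C(\|v\|_\infty+\|f\|_\infty)$. Applying it to the real and imaginary parts of $\chi u$, we see that $\tilde u=u/\delta^s$ has $C^{s/2}$ norm at most $CM$ near $x_0$.

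Consider the difference $\tilde u(\xi,\delta)-\tilde u(\xi,\delta/2)$ on the strip $\rho/2\le\delta\le\rho$, in the variables $(\xi,\log\delta)$. Its supremum is at most $CM\rho^{s/2}$. By the tangential estimates and the Sobolev embedding, its $C^l$ norm is at most $C_lM\rho^{-2}$, where the exponent does not depend on $l$. Interpolating with $l$ large, we bound its $C^r$ norm by $CM\rho^{s/4}$. Since
\[
\tilde u(\xi,\delta)-\gamma u(\xi)=\sum_{i\ge0}\big[\tilde u(\xi,2^{-i}\delta)-\tilde u(\xi,2^{-i-1}\delta)\big],
\]
we obtain \eqref{eq:trace}, and with it the bounds on $\gamma u$ and $u$. For each $r$, the constants involve only finitely many derivatives of local charts of $\partial D_\circ$. This gives the stated uniformity.
\end{proof}

\end{document}
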